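\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sh}{\mathrm{Sh}}

\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{cor}[MainTheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}

\begin{document}

\title{Finite and bounded generation of Lie incidence geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
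\maketitle

\begin{abstract}
We prove that the generating rank of every Grassmannian of a finite thick irreducible Moufang building is bounded in terms of the rank of the building alone. In particular, one constant bounds the generating ranks of all finite Moufang hexagons and octagons and of all finite geometries of exceptional type. More generally, every Lie incidence geometry of a simple algebraic group over a finitely generated field is finitely generated, with a bound depending only on the dimension of the group and the number of generators of the field. For hexagons, and for Grassmannians defined by at least two nodes, we also prove the converse: the geometry is finitely generated only if the field is.
\end{abstract}

\section{Introduction}

\subsection{Basics on generation and Grassmannians}

A \emph{subspace} of a point-line geometry $\Gamma$ is a set of points which contains every line that it meets at least twice. The \emph{span} $\langle S\rangle$ of a set $S$ of points is the smallest subspace containing it. The \emph{generating rank} $\gr(\Gamma)$ is the least size of a set whose span is all of $\Gamma$.

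An \emph{embedding} of $\Gamma$ is an injection of its points onto a spanning subset of a projective space, sending each line into a line. Lax embeddings are thus allowed. The image of a generating set spans the projective space, so every embedding has vector dimension at most $\gr(\Gamma)$.

Let $\Delta$ be a thick irreducible spherical building of rank $n\geq2$, with set of types $I$, and let $\emptyset\neq J\subseteq I$. The points of the \emph{$J$-Grassmannian} $\Gr_J(\Delta)$ are the flags of type $J$. Each panel of cotype $j\in J$ gives a line, made of the $J$-subflags of the chambers on that panel. In particular, $\Gr_I(\Delta)$ has the chambers as points and the panels as lines.

If $G$ is an absolutely simple algebraic group over a field $\FF$, of $\FF$-rank $n\geq 2$, we write $\Delta(G,\FF)$ for its building. The Grassmannians of these buildings are the \emph{Lie incidence geometries}. Projective and polar Grassmannians over fields, long root geometries and the classical hexagons are examples.

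\subsection{The problem studied in this paper}

Cardinali, Giuzzi and Pasini \cite{CGP19} determine the generating rank of Hermitian Grassmannians. For orthogonal Grassmannians they meet an obstacle that Blok and Pasini \cite{BP01} had already noticed: generating sets can depend on the arithmetic of the field. This leaves two basic questions for an arbitrary Lie incidence geometry.
\begin{enumerate}
\item Over which fields is its generating rank finite?
\item Does its generating rank over $\FF_q$ stay bounded as $q$ grows?
\end{enumerate}
We answer the second question for all of these geometries. We answer the first completely for hexagons and for $|J|\geq2$, and we prove finiteness over finitely generated fields in all cases.

\subsubsection{A survey of known results}

The geometries spanned by an apartment were studied by Cooperstein and Shult \cite{CS97} and by Blok and Brouwer \cite{BB98}. For symplectic and Hermitian Grassmannians the generating rank is known, with some restrictions on the field \cite{B07,BC12,CGP19}.

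Cooperstein \cite{C98} treated the classical long root geometries over finite prime fields. Blok and Pasini \cite{BP01} showed that for several of them one extra point per generator of the field suffices. For orthogonal line-Grassmannians over $\FF_4$, $\FF_8$ and $\FF_9$, exact values are in \cite{CGP19}. Long root geometries of exceptional type and of higher rank are treated by De Schepper, Schillewaert and Van Maldeghem \cite{DSV}. For generalized hexagons, values are known in small orders \cite{C01,TVM}.

On the negative side, \cite{CGP23} shows that a Grassmannian of type $A_n$ or $D_n$, defined by a non-connected set $J$, has infinite generating rank when the field is not finitely generated. Even the dimension of a universal embedding can depend on the derivations of the field \cite{CGP24,P26}.

These results concern particular diagrams and nodes. We know of no earlier bound valid for all of them, and of no bound independent of $q$ for the split Cayley hexagons or the Ree--Tits octagons.

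\subsubsection{The main results of this paper}

\begin{MainTheo}\label{MT1}
For every $n\geq2$ there is a constant $c(n)$ with the following property. Let $\Delta$ be a finite thick irreducible spherical building of rank $n$, assumed Moufang if $n=2$. Then $\gr(\Gr_J(\Delta))\leq c(n)$ for every $J$.
\end{MainTheo}

The theorem includes all twisted types, and it makes no assumption on the characteristic or on embeddability.

\begin{cor}
One absolute constant bounds the generating rank of all finite Moufang hexagons and octagons and of all Grassmannians of finite thick buildings of type $F_4$, $E_6$, $E_7$ or $E_8$. It also bounds the dimension of all their embeddings, full or lax, over all division rings.
\end{cor}

Apart from the octagons, Theorem \ref{MT1} is a special case of the next result. Fields are understood to be generated over their prime subfield.

\begin{MainTheo}\label{MT2}
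For all $D$ and $t$ there is a constant $c(D,t)$ with the following property. Let $\FF$ be a field generated by $t$ elements, and let $G$ be an absolutely simple $\FF$-group of dimension at most $D$ and $\FF$-rank at least $2$. Then $\gr(\Gr_J(\Delta(G,\FF)))\leq c(D,t)$ for every $J$.
\end{MainTheo}

For instance, the bound is uniform over all number fields and all forms of a given group. The hypothesis on $\FF$ is often necessary.

\begin{MainTheo}\label{MT3}
Let $G$ be an absolutely simple group of $\FF$-rank at least $2$ over an arbitrary field $\FF$. Suppose that $|J|\geq2$ or that $\Delta(G,\FF)$ is a generalized hexagon. Then $\Gr_J(\Delta(G,\FF))$ has finite generating rank if and only if $\FF$ is finitely generated.
\end{MainTheo}

Thus the split Cayley hexagon over $\overline{\FF}_p$ is not finitely generated, although it is a directed union of hexagons of bounded generating rank.

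Theorems \ref{MT1} and \ref{MT2} are proved by descent. We give each chamber of a big cell an arithmetic size, and we show that every sufficiently large chamber lies in the span of smaller ones. The estimates are of the kind used for the growth of nilpotent groups \cite{Bass}, and the approximation step resembles Hensel's lemma. Taking spans is an instance of line percolation, studied for grids and planes in \cite{BBLN,GKMPV}.

The constants that we obtain are effective but very large. We do not determine any generating rank exactly.

\paragraph{Organization of the paper}
Section \ref{prelim} reduces the problem to the big cell and introduces graded groups. Section \ref{graded} contains the descent. In Section \ref{buildings} we apply it to buildings and prove Theorems \ref{MT1} and \ref{MT2}. Theorem \ref{MT3} is proved in Section \ref{converse}.

\section{Preliminaries on generation}\label{prelim}

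\subsection{Reduction to the big cell}

\begin{lemma}\label{reduce}
Let $\emptyset\neq J\subseteq J'\subseteq I$.
\begin{enumerate}
\item Under the natural map $\Gr_{J'}(\Delta)\to\Gr_J(\Delta)$, the preimage of a subspace is a subspace. Hence $\gr(\Gr_J(\Delta))\leq\gr(\Gr_{J'}(\Delta))$.
\item The chambers opposite a given chamber $C^+$ generate $\Gr_I(\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map is surjective, and it sends each line either bijectively onto a line or to a point. This gives the first claim.

A chamber $C$ not opposite $C^+$ has a panel in which $C$ is the chamber nearest to $C^+$. That panel has at least two other chambers, and they are farther from $C^+$. The second claim follows by descending induction on the distance from $C^+$.
\end{proof}

\subsection{Graded groups}

In order to include the octagons, we allow two sets $\Sigma$ of exponents. Here $0\in\NN$.
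\begin{itemize}
\item In the \emph{ordinary case}, $\FF$ is any field and $\Sigma=\NN$.
\item In the \emph{Ree case}, $|\FF|=2^{2k+1}$ and $\Sigma=\NN+\NN\sqrt2$. For $x\in\FF$ we put $x^{\sqrt2}:=x^{2^{k+1}}$. Then $x^s$ is defined for all $s\in\Sigma$, and $(x^s)^{s'}=x^{ss'}$.
\end{itemize}
A \emph{polynomial} is a formal $\FF$-linear combination of monomials with exponents in $\Sigma$. In both cases, an element of $\Sigma$ other than $0$ and $1$ is at least $\sqrt2$.

Let $\be_1,\dots,\be_m$ be the natural basis of $\FF^m$. We write $x+x'$ for the vector sum and $xx'$ for the group product.

\begin{definition}
A \emph{graded group} of dimension $m$ and height at most $h\in\NN$ is a group $U$ on the set $\FF^m$, with the zero vector as identity. It is equipped with degrees $d_1,\dots,d_m\in\Sigma\cap[1,h]$, with subgroups $U_\alpha$ $(\alpha\in I)$, and with polynomials $b_i,\iota_i,\kappa_i$, subject to the following conditions.
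\begin{itemize}
\item[(G1)] We have
\[(xx')_i=x_i+x'_i+b_i(x,x'),\qquad (x^{-1})_i=\iota_i(x),\qquad (uxu^{-1})_i=\kappa_i(u,x).\]
These polynomials are homogeneous of degree $d_i$ when all $j$-th coordinates are given degree $d_j$. Every monomial of $b_i$ involves both $x$ and $x'$, and every monomial of $\kappa_i$ involves $x$. We write $\Ad(u)x$ for the part of $(\kappa_i(u,x))_i$ that is linear in $x$.
\item[(G2)] As a set, each $U_\alpha$ is the linear span of a non-empty set of vectors $\be_i$. These vectors are called \emph{simple}.
\item[(G3)] Each non-simple $\be_i$ is a linear combination of components of degree $d_i$ of vectors $\Ad(a)\be_j$, where $a\in\bigcup_\alpha U_\alpha$ and $d_i-d_j$ is a positive integer or $\sqrt2$.
\end{itemize}
The geometry $\Gamma(U)$ has the elements of $U$ as points and the cosets $xU_\alpha$ as lines.
\end{definition}

By (G1), for $y\in\FF^*$ the \emph{dilation} $\delta_y\colon(x_i)\mapsto(y^{d_i}x_i)$ is an automorphism of $U$. It preserves each $U_\alpha$. We use the same formula for $y=0$.

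Section \ref{graded} is devoted to the following statement.

\begin{theorem}\label{core}
Let $U$ be a graded group of dimension $m$ and height at most $h$, over a field generated by $t$ elements. Then $\gr(\Gamma(U))$ is bounded in terms of $m$, $h$ and $t$.
\end{theorem}

\subsection{Spanning the end of a path}

A \emph{path} is a sequence $p_0,\dots,p_\ell$ in $U$ such that $p_{k-1}^{-1}p_k\in U_{\alpha_k}$ for suitable $\alpha_1,\dots,\alpha_\ell$. The next lemma is our only tool for computing spans in $\Gamma(U)$.

\begin{lemma}\label{cube}
Given such a path, choose non-identity elements $a_k\in U_{\alpha_k}$ and put $\gamma_k:=p_{k-1}a_kp_{k-1}^{-1}$. Then $p_\ell$ lies in the span of
\[Q_\ell:=\{\gamma_\ell^{\epsilon_\ell}\cdots\gamma_1^{\epsilon_1}p_0\ :\ \epsilon_1,\dots,\epsilon_\ell\in\{0,1\}\}.\]
\end{lemma}
\begin{proof}
By induction, $p_{\ell-1}\in\langle Q_{\ell-1}\rangle$. Left translations are collineations, so $p_{\ell-1}a_\ell=\gamma_\ell p_{\ell-1}$ lies in $\langle\gamma_\ell Q_{\ell-1}\rangle$. Thus $\langle Q_\ell\rangle$ contains two distinct points of the line $p_{\ell-1}U_{\alpha_\ell}$, and this line contains $p_\ell$.
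\end{proof}

\section{Generation of graded groups}\label{graded}

Throughout this section $U$ is as in Theorem \ref{core}. A \emph{constant} is a number depending only on $m$, $h$ and $t$.

\subsection{A ring of coefficients}

If $|\FF|$ is below a constant, then so is $|U|$, and there is nothing to prove. We may therefore assume that the characters $y\mapsto y^s$ of $\FF^*$, for $s\in\Sigma\cap[0,h]$, are pairwise distinct. Let $r\leq(h+1)^2$ be their number. Distinct characters are linearly independent, so there are $\lambda_1,\dots,\lambda_r\in\FF^*$ for which the matrix $(\lambda_l^s)$ is invertible.

For $a\in U_\alpha$, let $v_s$ be the component of degree $d_j+s$ of $\Ad(a)\be_j$. Homogeneity gives $\Ad(\delta_ya)\be_j=\sum_sy^sv_s$. Hence $y^sv_s$ is a linear combination of the vectors $\Ad(\delta_y\delta_{\lambda_l}a)\be_j$, with coefficients independent of $y$.

By (G3), each non-simple $\be_i$ is therefore a sum of at most $m$ vectors $v$, each of which satisfies an identity
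\begin{equation}\label{ident}
y^s\,v=\sum_{l=1}^r\Ad(\delta_ya_l)(c_l\be_j)\qquad\text{for all }y\in\FF.
\end{equation}
Here $s=d_i-d_j$ is a positive integer or $\sqrt2$, the $a_l$ lie in $\bigcup_\alpha U_\alpha$, and $c_l\in\FF$. The data $j,a_l,c_l$ depend on $v$. We fix these decompositions and identities.

Let $\Theta\subseteq\FF$ consist of the following elements:
\begin{itemize}
\item the element $2=1+1$ and $t$ generators of $\FF$;
\item the coefficients of the polynomials $b_i,\iota_i,\kappa_i$;
\item all scalars $c_l$ and all coordinates of the elements $a_l$ that occur in \eqref{ident}.
\end{itemize}
Then $|\Theta|$ is at most a constant. Let $\cO$ be the subring generated by $\Theta$. Its field of fractions is $\FF$. If $\FF$ is finite, and in particular in the Ree case, then $\cO=\FF$. The set $U(\cO):=\cO^m$ is a subgroup of $U$.

\subsection{Sizes}

A \emph{term} is a formal product $\pm\prod_{\theta\in\Theta}\theta^{k_\theta}$ with $k_\theta\in\Sigma$. Its degree is $\sum_\theta k_\theta$. The \emph{size} $|a|$ of $a\in\cO$ is the least value of $\sum_\mu2^{\deg\mu}$ over all expressions $a=\sum_\mu\mu$ as a finite sum of terms. We have
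\[|0|=0,\quad |1|\leq1,\quad |\theta|\leq2,\quad |a\pm b|\leq|a|+|b|,\quad |ab|\leq|a||b|,\quad |a^s|\leq|a|^s\]
for $\theta\in\Theta$ and $s\in\Sigma$. In the Ree case, the last inequality uses that $a\mapsto a^{\sqrt2}$ is additive and multiplies the degree of a term by $\sqrt2$.

\begin{lemma}\label{terms}
Let $E\geq0$. Every $a\in\cO$ with $|a|\leq2^E$ is a sum of at most $M:=(E+1)^{2|\Theta|}$ terms of degree at most $E$. There are at most $3^M$ such elements $a$.
\end{lemma}
\begin{proof}
Among the expressions realizing $|a|$, take one with the fewest terms. All its terms have degree at most $E$. No two of them agree up to sign. Indeed, $\mu-\mu$ could be deleted, and $\mu+\mu$ could be replaced by the single term $2\mu$, of degree $\deg\mu+1$. Finally, up to sign there are at most $M$ terms of degree at most $E$.
\end{proof}

For a real parameter $R\geq2$ and $x\in\cO^m$, put
\[\|x\|=\|x\|_R:=\max_i\,2^{-Rd_i}|x_i|,\qquad B(R,\eta):=\{x\in\cO^m:\|x\|_R\leq\eta\}.\]
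The function $\|\cdot\|$ is subadditive.

We write $A\lesssim A'$ if $A\leq R^CA'$ for a constant $C$. We say that $R$ is \emph{large} if it exceeds a constant. When $\lesssim$ occurs in a hypothesis, the constants in the conclusion and the threshold for $R$ may depend on the constants in that hypothesis. This causes no loss of uniformity, since the only induction that changes these constants has depth at most $m$.

Consider a monomial of weighted degree $d\leq h$ in the coordinates of $x$ and $u$, with total degree $p$ in $x$ and $p'$ in $u$. Its value has size at most $2^{Rd}\|x\|^p\|u\|^{p'}$, and $p+p'\leq h$. So if $\|x\|,\|x'\|,\|u\|\lesssim1$, then (G1) gives
\begin{align}
\|xx'-x-x'\|&\lesssim\|x\|\,\|x'\|, & \|x^{-1}\|&\lesssim\|x\|,\label{E1}\\
\|uxu^{-1}-\Ad(u)x\|&\lesssim\|x\|^{\sqrt2}, & \|\Ad(u)x\|&\lesssim\|x\|.\label{E2}
\end{align}

\begin{lemma}\label{long}
Let $L\lesssim1$ and $\rho\lesssim2^{-\sqrt R}$, and let $x^{(1)},\dots,x^{(L)}\in B(R,\rho)$. If $R$ is large, then all products $q_k:=x^{(1)}\cdots x^{(k)}$ satisfy $\|q_k\|\leq2k\rho$. Moreover, $\|q_L-\sum_kx^{(k)}\|\lesssim\rho^2$.
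\end{lemma}
\begin{proof}
There is a constant $K\geq1$ such that $\|xx'-x-x'\|\leq K\|x\|\|x'\|$ whenever $\|x\|,\|x'\|\leq1$. For large $R$ we have $2KL\rho\leq1$. If $\|q_{k-1}\|\leq2(k-1)\rho$, then
\[\|q_k-q_{k-1}-x^{(k)}\|\leq2KL\rho^2\leq\rho.\]
The first claim follows by induction, and the second by summing over $k$.
\end{proof}

\subsection{Approximation by paths}

From now on $R$ is large and
\begin{equation}\label{range}
2^{-R/2}\leq\eta\leq2^{-\sqrt R}.
\end{equation}
A \emph{tame path to $w$} is a path $w_0,\dots,w_\ell$ in $U(\cO)$ from the identity to $w$, such that $\ell\lesssim1$ and $\|w_k\|\lesssim1$ for all $k$.

\begin{lemma}\label{approx}
Let $v\in\cO^m$ with $\|v\|\lesssim\eta$. Then there is a tame path to an element $w$ with $\|w-v\|\lesssim\eta^{\sqrt2}$.
\end{lemma}
\begin{proof}
Call a vector $v$ \emph{reachable} if $\|v\|\lesssim\eta$ and the conclusion holds for $v$. In that case $\|w\|\lesssim\eta$ as well. We first prove two closure properties.

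\medskip\noindent
(a) \emph{A sum of $L\lesssim1$ vectors, all reachable with the same constants, is reachable.}

Let $w^{(1)},\dots,w^{(L)}$ be the corresponding elements. Translate the path to $w^{(k)}$ on the left by $w^{(1)}\cdots w^{(k-1)}$, and concatenate the resulting paths. By Lemma \ref{long} and \eqref{E1}, this is a tame path to $w^{(1)}\cdots w^{(L)}$. By Lemma \ref{long} again, this product differs from $\sum_kw^{(k)}$ by a vector of norm $\lesssim\eta^2$.

\medskip\noindent
(b) \emph{If $v$ is reachable and $u\in U_\alpha\cap U(\cO)$ has $\|u\|\lesssim1$, then $\Ad(u)v$ is reachable.}

The identity, followed by $uw_0,\dots,uw_\ell$ and $uwu^{-1}$, is a tame path. By \eqref{E2},
\[\|uwu^{-1}-\Ad(u)v\|\leq\|uwu^{-1}-\Ad(u)w\|+\|\Ad(u)(w-v)\|\lesssim\eta^{\sqrt2}.\]

\medskip
By (a), it suffices to show that $a\be_i$ is reachable whenever $|a|\lesssim2^{Rd_i}\eta$. We use induction on $d_i$. If $\be_i$ is simple, then $a\be_i$ lies in some $U_\alpha$, and a path of length one suffices.

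Suppose that $\be_i$ is not simple. By Lemma \ref{terms}, the element $a$ is a sum of $\lesssim1$ terms $\mu$ with $2^{\deg\mu}\lesssim2^{Rd_i}\eta$. By (a), it is enough to reach $\mu v$, where $\mu$ is one of these terms and $v$ is one of the summands of $\be_i$ in \eqref{ident}.

Let $j$ and $s=d_i-d_j$ be as in \eqref{ident}. Factor $\mu=\nu y^s$ formally, with terms $\nu$ and $y$, so that $\deg y$ is as large as possible subject to $\deg y\leq R$. We claim that
\begin{equation}\label{split}
2^{\deg\nu}\lesssim2^{Rd_j}\eta.
\end{equation}
If $\deg y>R-2$, then $\deg\nu<\deg\mu-sR+2h$, which gives \eqref{split}. Otherwise, by maximality, $\nu$ is not formally divisible by any $\theta^s$, nor in the Ree case by any $\theta^{s\sqrt2}$. Since $s$ is an integer or $\sqrt2$, this bounds $\deg\nu$ by a constant. As $2^{Rd_j}\eta\geq1$ by \eqref{range}, we obtain \eqref{split} again.

By \eqref{split} and the inductive hypothesis, the vectors $c_l\nu\be_j$ are reachable. Also $\|\delta_ya_l\|\leq2$, because $|y|\leq2^R$. Multiplying \eqref{ident} by $\nu$ gives
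\[\mu v=\sum_{l=1}^r\Ad(\delta_ya_l)(c_l\nu\be_j),\]
and this vector is reachable by (a) and (b).
\end{proof}

\subsection{The descent}

\begin{prop}\label{descent}
If $R$ is large and $\eta$ satisfies \eqref{range}, then $B(R,\eta)\subseteq\langle B(R,\eta^{4/3})\rangle$.
\end{prop}
\begin{proof}
Let $x\in B(R,\eta)$. By Lemma \ref{approx} there is a tame path $w_0,\dots,w_\ell=w$ with $\|w-x\|\lesssim\eta^{\sqrt2}$. Put $g:=xw^{-1}$. Applying \eqref{E1} to the products $xw^{-1}$ and $ww^{-1}$ gives
\[\|g-x-w^{-1}\|\lesssim\eta^2\qquad\text{and}\qquad\|w+w^{-1}\|\lesssim\eta^2.\]
Hence $\|g\|\lesssim\eta^{\sqrt2}$.

The points $p_k:=gw_k$ form a path from $g$ to $x$, and $\|p_k\|\lesssim1$. Apply Lemma \ref{cube} to this path, taking for $a_k$ a simple basis vector in $U_{\alpha_k}$. Then $\|a_k\|\leq2^{-R}\leq\eta^2$, so $\|\gamma_k\|\lesssim\eta^2$ by \eqref{E2}.

Every element of $Q_\ell$ is thus a product of $\lesssim1$ factors of norm $\lesssim\eta^{\sqrt2}$. By Lemma \ref{long}, it has norm $\lesssim\eta^{\sqrt2}$. Since $\sqrt2>4/3$ and $\eta\leq2^{-\sqrt R}$, this norm is at most $\eta^{4/3}$ for large $R$. So $Q_\ell\subseteq B(R,\eta^{4/3})$, while $x\in\langle Q_\ell\rangle$.
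\end{proof}

\begin{corollary}\label{ring}
There is a constant $R_0$ such that $U(\cO)\subseteq\langle B(R_0,1)\rangle$. The number of elements of $B(R_0,1)$ is at most a constant.
\end{corollary}
\begin{proof}
Let $R$ be large. Start with $\eta=2^{-\sqrt R}$ and apply Proposition \ref{descent} repeatedly, until $\eta$ falls below $2^{-R/2}$. This gives $B(R,2^{-\sqrt R})\subseteq\langle B(R,2^{-R/2})\rangle$. Since $1\leq d_i\leq h$, we have
\[B(R-\sqrt R,1)\subseteq B(R,2^{-\sqrt R}),\qquad B(R,2^{-R/2})\subseteq B\big(R-\tfrac{R}{2h},1\big).\]
For large $R$ we also have $R/(2h)\geq\sqrt R+1$. Hence there is a constant $R_0$ such that $B(R',1)\subseteq\langle B(R'-1,1)\rangle$ for all $R'\geq R_0$.

Every element of $U(\cO)$ lies in $B(R_0+k,1)$ for some $k\in\NN$. This proves the first claim. The second follows from Lemma \ref{terms}.
\end{proof}

\subsection{From the ring to the field}

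\begin{lemma}\label{fractions}
The set $U(\cO)$ generates $\Gamma(U)$.
\end{lemma}
\begin{proof}
If $\FF$ is finite then $U(\cO)=U$, so we may assume that we are in the ordinary case. Let $x\in U$, and let $f\in\cO\setminus\{0\}$ be a common denominator of its coordinates. Put $\delta:=\delta_{f^2}$ and $K_k:=(f^k\cO)^m$ for $k\geq1$. Then $\delta(x)\in K_1$.

By (G1), each $K_k$ is a normal subgroup of $U(\cO)$. The coordinates identify $K_k/K_{k+1}$ with the additive group $(f^k\cO/f^{k+1}\cO)^m$, and conjugation by $u\in U(\cO)$ acts on it as $\Ad(u)$.

Let $H$ be the subgroup generated by the groups $U_\alpha\cap U(\cO)$. The image of $H\cap K_k$ in $K_k/K_{k+1}$ is stable under $\Ad(a)$ for every $a\in U_\alpha\cap U(\cO)$. It contains the classes of the vectors $z\be_i$ with $z\in f^k\cO$ and $\be_i$ simple. By \eqref{ident} with $y=1$ and induction on $d_i$, it contains these classes for all $i$. Hence $K_k\subseteq K_{k+1}H$ for all $k$, and so $\delta(x)\in K_{2h}H$.

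Put $U':=\delta^{-1}(U(\cO))$ and $K':=\delta^{-1}(K_{2h})$. We have shown that there is a path in $U'$ from a point of $K'$ to $x$. The subgroup $K'$ is normal in $U'$ and contains a non-identity element of each $U_\alpha$. Use these elements as the $a_k$ in Lemma \ref{cube}. Then $Q_\ell\subseteq K'$, so $x\in\langle K'\rangle$. Finally, $K'\subseteq U(\cO)$ because $d_i\leq h$.
\end{proof}

Theorem \ref{core} follows from Corollary \ref{ring} and Lemma \ref{fractions}.

\section{Grassmannians of buildings}\label{buildings}

\subsection{Algebraic groups}

We use the structure theory of isotropic groups as presented in \cite[\S21]{Borel}. Let $S$ be a maximal $\FF$-split torus of $G$. Let $P^+$ and $P^-$ be opposite minimal parabolic $\FF$-subgroups containing $S$, and let $\bU$ be the unipotent radical of $P^+$.

For a relative root $\beta$, let $\fg_\beta$ be the corresponding weight space in the Lie algebra of $G$. For non-divisible $\beta$, let $\bU_\beta$ be the root group, whose Lie algebra is $\fg_\beta\oplus\fg_{2\beta}$. Put $U:=\bU(\FF)$, and put $U_\alpha:=\bU_\alpha(\FF)$ for each simple root $\alpha$.

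\begin{lemma}\label{alg}
If $|\FF|>\dim G$, then $U$ is a graded group (ordinary case) of dimension and height at most $\dim G$.
\end{lemma}
\begin{proof}
The product map $\prod_\beta\bU_\beta\to\bU$, over the non-divisible positive roots in a fixed order, is an $S$-equivariant isomorphism of varieties. The coordinate ring of $\bU_\beta$ is positively graded by $S$ and is regular at the identity. Hence it is a polynomial ring on $S$-eigenfunctions.

We obtain coordinates on $\bU$ in which each $\bU_\alpha$ is a coordinate subspace. They identify $\FF^m$ with the Lie algebra of $\bU$, each $\be_i$ lying in some $\fg_{\beta_i}$. Let $d_i$ be the height of $\beta_i$. The group operations are $S$-equivariant morphisms, so (G1) and (G2) hold. Moreover, $\Ad$ is the adjoint action.

To prove (G3), let $\be_i$ be non-simple. Then $\beta:=\beta_i$ is not a multiple of a simple root. Choose a simple root $\alpha$ with $(\beta,\alpha)>0$. All roots of the form $\beta+k\alpha$ are positive. Put
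\[V^-:=\bigoplus_{(\beta+k\alpha,\,\alpha)\leq0}\fg_{\beta+k\alpha}.\]
Only negative integers $k$ occur in this sum.

Work over the algebraic closure. Let $G_\alpha$ be the Levi subgroup generated by $Z_G(S)$, $\bU_\alpha$ and $\bU_{-\alpha}$. The subgroup $Z_G(S)\bU_{-\alpha}$ stabilizes $V^-$, and $\bU_\alpha Z_G(S)\bU_{-\alpha}$ is dense in $G_\alpha$. So the linear span of $\Ad(\bU_\alpha)V^-$ contains $\Ad(G_\alpha)V^-$. The reflection $s_\alpha$ is represented in $G_\alpha$, and $\fg_{s_\alpha\beta}\subseteq V^-$. Hence this span contains $\fg_\beta$.

The entries of $\Ad(a)$ are polynomials of degree less than $|\FF|$ in the coordinates of $a$. So the $\FF$-points of $\bU_\alpha$ already give the same span. Therefore $\be_i$ is an $\FF$-linear combination of vectors $\Ad(a)\be_j$ with $a\in U_\alpha$ and $\be_j\in V^-$. Taking components of degree $d_i$ gives (G3).
\end{proof}

\subsection{The Ree--Tits octagons}

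Let $|\FF|=2^{2k+1}$. We recall the following description of ${}^2F_4(\FF)$ from \cite[Chapter 13, in particular \S13.6]{Carter}.

There is a linear map $\beta\mapsto\beta'$ of the root lattice of $F_4$ which sends the short positive roots bijectively to the long ones and satisfies $\beta''=2\beta$. It sends short simple roots to long simple roots. The positive roots fall into eight classes. Each class has the form $\{\beta,\beta'\}$ or $\{\beta,\beta',\beta+\beta',2\beta+\beta'\}$, with $\beta$ short.

The corresponding root groups of ${}^2F_4(\FF)$ consist, respectively, of the elements
\begin{equation}\label{ree}
x_\beta(p)\,x_{\beta'}(p^{\sqrt2})\qquad\text{and}\qquad x_\beta(p)\,x_{\beta'}(p^{\sqrt2})\,x_{\beta+\beta'}(z)\,x_{2\beta+\beta'}(z^{\sqrt2}+p^{2+\sqrt2}),
\end{equation}
where $p,z\in\FF$. The group $U$ is the product of these eight groups in a fixed order, with uniqueness of expression. The subgroups $U_\alpha$ are the two root groups whose classes contain simple roots.

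\begin{lemma}\label{oct}
With the twelve short root coordinates, $U$ is a graded group (Ree case) of height at most $10$.
\end{lemma}
\begin{proof}
Let $d$ be the linear function with value $1$ on the short simple roots and $\sqrt2$ on the long simple roots. Then $d(\beta')=\sqrt2\,d(\beta)$. Give the coordinate of $\beta$ the degree $d(\beta)$. The highest short root has degree $5+3\sqrt2<10$.

By \eqref{ree}, each long root coordinate is a homogeneous polynomial of the correct degree in the short root coordinates. It has no constant or linear part. Substituting these polynomials in the formulas for the unipotent group of $F_4$ gives (G1). For $\gamma$ short, $\Ad(u)\be_\gamma$ is the short root part of the image of $\be_\gamma$ under the adjoint action of $F_4$. Condition (G2) is clear.

Let $\beta$ be a short positive root that is not simple in $F_4$. Choose a simple root $\omega$ of $F_4$ with $\langle\beta,\omega^\vee\rangle>0$. Since $\beta$ is short, this number is $1$. So $\gamma:=\beta-\omega$ is a short positive root. The $\omega$-string through $\gamma$ has even length, hence equals $\{\gamma,\beta\}$. Thus the structure constant $N_{\omega,\gamma}$ is $\pm1$.

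Let $a$ be the element \eqref{ree} of the class of $\omega$, with $p=1$ and, if present, $z=0$. Its factors raise degrees by multiples of $1$, $\sqrt2$ and $2+\sqrt2$. So the component of degree $d(\gamma)+d(\omega)$ of $\Ad(a)\be_\gamma$ comes only from the linear part of $x_\omega(1)$. It therefore equals $\be_\beta$. Since $d(\omega)\in\{1,\sqrt2\}$, condition (G3) holds.
\end{proof}

\subsection{Proofs of Theorems \ref{MT1} and \ref{MT2}}

In both settings above, $U$ fixes a chamber $C^+$ and acts regularly on the chambers opposite it. There is such a chamber $C^-$ for which each set $U_\alpha C^-$ lies in a panel. So $u\mapsto uC^-$ is injective and sends the lines of $\Gamma(U)$ into lines of $\Gr_I(\Delta)$. By Lemma \ref{reduce},
\begin{equation}\label{chain}
\gr(\Gr_J(\Delta))\leq\gr(\Gr_I(\Delta))\leq\gr(\Gamma(U)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT2}]
If $|\FF|\leq D$, then $|U|\leq D^D$. Otherwise Lemma \ref{alg} and Theorem \ref{core} bound $\gr(\Gamma(U))$ in terms of $D$ and $t$. In either case \eqref{chain} applies.
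\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By the classification of these buildings, $\Delta$ is either a Ree--Tits octagon or the building of an absolutely simple group $G$ over a finite field. See \cite[Chapter 11]{Tits} for $n\geq3$ and \cite{FS,TW} for $n=2$. A finite field is generated by one element.

For the octagons, apply Lemma \ref{oct}, Theorem \ref{core} and \eqref{chain}. In the other case $G$ is quasi-split and has absolute rank at most $2n$. So $\dim G$ is bounded in terms of $n$, and Theorem \ref{MT2} applies.
\end{proof}

\section{Fields that are not finitely generated}\label{converse}

Let $\FF$ be infinite, and put $\Delta:=\Delta(G,\FF)$. Let $\FF_0$ be a subfield over which $G$ and $S$ are defined and $S$ is split.

For $\FF_0\subseteq\mathbb{K}\subseteq\FF$, the building $\Delta(\mathbb{K}):=\Delta(G,\mathbb{K})$ is a sub-building of $\Delta$ of the same type. Its apartments are apartments of $\Delta$. Hence it contains the projection of each of its chambers onto each of its panels. We call the flags of $\Delta(\FF_0)$ \emph{rational}. A vertex counts as incident with itself.

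Let $N$ be the length of the longest element $w_0$ of the Weyl group. We assume that there is a chain of subfields
\begin{equation}\label{tower}
\FF_0\subsetneq\FF_1\subsetneq\dots\subsetneq\FF_N\subseteq\FF.
\end{equation}

\begin{lemma}\label{generic}
There is a chamber of $\Delta$ none of whose vertices is incident with a rational vertex.
\end{lemma}
\begin{proof}
Take a reduced expression $w_0=s_1\cdots s_N$ and a rational chamber $C_0$. Choose $C_k$ inductively in the $s_k$-panel of $C_{k-1}$, so that $C_k$ belongs to $\Delta(\FF_k)$ but not to $\Delta(\FF_{k-1})$. This is possible because the root groups are affine spaces of positive dimension.

Let $C$ be any rational chamber. Its projection onto that panel lies in $\Delta(\FF_{k-1})$, so it differs from $C_k$. Thus, if $w$ is the Weyl distance from $C$ to $C_{k-1}$, then the Weyl distance from $C$ to $C_k$ is the longer of $w$ and $ws_k$. The Demazure product of any element with $w_0$ is $w_0$. Hence $C_N$ is opposite $C$.

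Suppose that a vertex $x$ of $C_N$ is incident with a rational vertex $z$. Choose a rational chamber $C$ containing $z$, and let $x'$ be its vertex opposite $x$. In the spherical metric, $x$ and $x'$ have distance $\pi$. But $\Delta$ is irreducible, so incident vertices have distance less than $\pi/2$. Since $z$ is incident with both $x$ and $x'$, this is a contradiction.
\end{proof}

We need the following facts from \cite[Chapter 12]{Tits}. Fix a type $i$. The \emph{shadow} $\Sh(\varphi)$ of a flag $\varphi$ is the set of vertices of type $i$ incident with $\varphi$.
\begin{itemize}
\item Shadows are subspaces of $\Gr_{\{i\}}(\Delta)$, and a non-empty intersection of shadows is a shadow.
\item Among the flags with a given shadow there is a unique smallest one, called \emph{reduced}. Single vertices are reduced.
\item Let $\varphi$ be reduced and let $y$ be a vertex. Then $\Sh(\varphi)\subseteq\Sh(y)$ if and only if $\varphi$ is incident with $y$ and the type of $\varphi$ meets the path from $i$ to the type of $y$ in the diagram, ends included.
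\end{itemize}
The next proposition follows the strategy of \cite{CGP23}, where non-generation over subfields is proved for types $A_n$ and $D_n$ and non-connected $J$.

\begin{prop}\label{notgen}
Assume \eqref{tower}. If $|J|\geq2$ or $\Delta$ is a generalized hexagon, then the rational points do not generate $\Gr_J(\Delta)$.
\end{prop}
\begin{proof}
Suppose first that $|J|\geq2$. By Lemma \ref{reduce} we may assume that $J=\{i,j\}$. Let $T$ be the set of types on the path from $i$ to $j$, ends included. Let $X$ be the set of flags $\{x,y\}$ of type $\{i,j\}$ such that some rational vertex with type in $T$ is incident with both $x$ and $y$. Then $X$ contains all rational points, and it is a proper subset by Lemma \ref{generic}.

We show that $X$ is a subspace. By symmetry, it suffices to consider a line $\{\{x,y\}:x\in L\}$, where $L$ is a line of $\Gr_{\{i\}}(\Delta)$. Suppose that two of its points $\{x_1,y\}$ and $\{x_2,y\}$ lie in $X$, with corresponding rational vertices $z_1$ and $z_2$. Then $x_k\in\Sh(z_k)\subseteq\Sh(y)$ for $k=1,2$.

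Let $\varphi$ be the reduced flag of the smallest shadow containing $\Sh(z_1)\cup\Sh(z_2)$. Then $L\subseteq\Sh(\varphi)\subseteq\Sh(y)$. So $\varphi$ has a vertex $z$ with type in $T$ that is incident with $y$ and with every $x\in L$.

It remains to see that $z$ is rational. Take an apartment of $\Delta(\FF_0)$ containing $z_1$ and $z_2$, and let $S'$ be its split torus. The group $S'(\FF)$ fixes $z_1$ and $z_2$, hence it fixes $\varphi$. It is Zariski dense in $S'$, because $\FF$ is infinite. So the parabolic subgroup corresponding to $\varphi$ contains $S'$. Thus $\varphi$ belongs to the chosen apartment and is rational. Hence the whole line lies in $X$.

Now let $\Delta$ be a hexagon and $|J|=1$. Let $X$ be the set of points that lie on a rational line. It contains the rational points, and it is proper by Lemma \ref{generic}. Suppose that a non-rational line $L$ contains distinct points $x_1,x_2$ lying on rational lines $M_1,M_2$. Then $(M_1,x_1,L,x_2,M_2)$ is a path of length $4<6$ in the incidence graph. It therefore lies in every apartment containing $M_1$ and $M_2$. So $L$ is rational, a contradiction. Hence $X$ is a subspace.
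\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
If $\FF$ is finitely generated, apply Theorem \ref{MT2}. Suppose that it is not, and take a finite set of points of $\Gr_J(\Delta)$. There is a finitely generated subfield $\FF_0$ over which $G$, $S$ and these points are defined and $S$ is split. Since $\FF$ is not finitely generated over $\FF_0$, a chain \eqref{tower} exists. By Proposition \ref{notgen}, the chosen points do not generate $\Gr_J(\Delta)$.
\end{proof}

\begin{note}
The dependence on $t$ in Theorem \ref{MT2} cannot be removed. Let $G$ be split, let $J$ be as in Theorem \ref{MT3}, and let $\FF$ have transcendence degree $\tau$ over its prime subfield. By the Bruhat decomposition, any $k$ points are defined over a subfield $\FF_0$ generated by at most $kN$ elements. If $kN<\tau$, some $\theta\in\FF$ is transcendental over $\FF_0$, and the fields $\FF_l:=\FF_0(\theta^{2^{N-l}})$, $1\leq l\leq N$, give a chain \eqref{tower}. Hence $\gr(\Gr_J(\Delta))\geq\tau/N$.
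\end{note}

\begin{prob}
Determine the growth of the best constants $c(n)$ and $c(D,t)$. In particular, is $c(D,t)$ bounded by a polynomial in $t$ for fixed $D$? What is the largest generating rank of a finite split Cayley hexagon?
\end{prob}

\end{document}
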